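# A short proof of the asymptotic normality and efficiency of two Sobol index estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janon, Klein, Lagnoux, Nodet and Prieur proved that two pick-freeze estimators of a Sobol index are asymptotically normal and that one of them is efficient. They also determined when this survives the replacement of the model by a metamodel. We derive these results from one algebraic identity for a regression slope. The only limit theorem for sums that we use is the central limit theorem for i.i.d. real variables. The proof treats both estimators at once, and it needs no moment of the metamodel beyond the second.

## 1. The results

### Setting

Let $X,Z,Z'$ be independent, with $Z'$ distributed as $Z$. Put $Y=f(X,Z)$ and $Y'=f(X,Z')$. As in [1], assume $v=\operatorname{Var}Y>0$ and $EY^4<\infty$. Write $A=Y-EY$ and $B=Y'-EY$.

Given $X$, the variables $A$ and $B$ are i.i.d. Hence $(Y,Y')$ is exchangeable, and the Sobol index is
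$$S=\frac{\operatorname{Var}E(Y\mid X)}{v}=\frac{E[AB]}{v}.$$
From now on $(Y,Y')$ may be any exchangeable pair with these moment conditions, and $S=E[AB]/v$.

A bar denotes the mean over $N$ independent copies. With $m=(\overline Y+\overline{Y'})/2$, the two estimators, from [6] and [7], are
$$S_N=\frac{\overline{YY'}-\overline Y\,\overline{Y'}}{\overline{Y^2}-(\overline Y)^2},\qquad 
T_N=\frac{\overline{YY'}-m^2}{\frac12\big(\overline{Y^2}+\overline{Y'^2}\big)-m^2}.$$
Their value when a denominator vanishes is irrelevant. Define the centred variables
$$\phi_S=\frac{A(B-SA)}{v},\qquad \phi_T=\frac{AB-S(A^2+B^2)/2}{v},$$
and let $\sigma_S^2$ and $\sigma_T^2$ be their variances.

A *metamodel* replaces the outputs by $\tilde Y=Y+\delta_N$ and $\tilde Y'=Y'+\delta_N'$. In [1], $\delta_N$ is a function of $X$, $Z$ and an independent noise, $\delta'_N$ is its pick-freeze copy, and $\delta_N$ tends to a constant in $L^2$. We use only that
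$$(Y,Y',\delta_N,\delta_N')\overset{d}{=}(Y',Y,\delta_N',\delta_N),\qquad \tau_N:=\sqrt{\operatorname{Var}\delta_N}\to0. \tag{1}$$
Take $N$ independent copies of this quadruple, and let $\tilde S_N,\tilde T_N$ be the estimators computed from $(\tilde Y,\tilde Y')$. Define $C_N$ by
$$\tau_NC_N=2\operatorname{Cov}(Y,\delta_N')-2S\operatorname{Cov}(Y,\delta_N)+\operatorname{Cov}(\delta_N,\delta_N')-S\tau_N^2,$$
with $C_N=0$ if $\tau_N=0$. This is the quantity $C_{\delta,N}$ of [1]. It is bounded, by Cauchy–Schwarz.

Throughout, $(R_N,\tilde R_N,\phi,\sigma)$ stands for either $(S_N,\tilde S_N,\phi_S,\sigma_S)$ or $(T_N,\tilde T_N,\phi_T,\sigma_T)$.

### Normality

**Theorem 1.** *Under (1),*
$$\sqrt N(\tilde R_N-S)=\sqrt N\,\overline\phi+\sqrt N\,\tau_N\Big(\frac{C_N}{v}+o_P(1)\Big)+o_P(1). \tag{2}$$
*Consequently:*

- *(a) For the exact model, $\sqrt N(R_N-S)\Rightarrow\mathcal N(0,\sigma^2)$.*
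- *(b) If $N\tau_N^2\to0$, then $\sqrt N(\tilde R_N-S)\Rightarrow\mathcal N(0,\sigma^2)$.*
- *(c) If $N\tau_N^2\to\infty$ and $C_N\not\to0$, then $\sqrt N(\tilde R_N-S)$ is not tight, so it has no limit law.*
- *(d) If $N\tau_N^2\to\lambda<\infty$ and $C_N\to C$, then $\sqrt N(\tilde R_N-S)\Rightarrow\mathcal N(C\sqrt\lambda/v,\ \sigma^2)$.*

### Efficiency

We use the definitions of [5, §25.3], with the same model and submodels as [1]. Let $P$ be the law of $(Y,Y')$. The model consists of the exchangeable square-integrable laws $Q$ on $\mathbb R^2$. The parameter is $\beta(Q)=\operatorname{Cov}_Q(x,y)/\operatorname{Var}_Q(x)$, so $\beta(P)=S$.

Let $\mathcal G$ be the space of bounded symmetric functions $g=g(Y,Y')$ with $Eg=0$. For small $t$, put $P_{tg}=(1+tg)P$.

- The *efficient influence function* is the element $\psi$ of the $L^2(P)$-closure of $\mathcal G$ such that $\frac{d}{dt}\beta(P_{tg})|_{t=0}=E[\psi g]$ for all $g\in\mathcal G$.
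- An estimator $\theta_N$ is *regular with limit $L$* if, for every $g\in\mathcal G$, we have $\sqrt N(\theta_N-\beta(P_{g/\sqrt N}))\Rightarrow L$ when the sample is drawn from $P_{g/\sqrt N}$.
- It is *asymptotically efficient* if it is regular with limit $\mathcal N(0,E\psi^2)$.

For a metamodel, the density $1+g/\sqrt N$ is applied to the law of the whole quadruple in (1).

**Theorem 2.**

- *(a) $\sigma_S^2-\sigma_T^2=S^2E[(A^2-B^2)^2]/(4v^2)\ge0$.*
- *(b) The efficient influence function is $\phi_T$, and $T_N$ is asymptotically efficient.*
- *(c) If $N\tau_N^2\to0$, then $\tilde T_N$ is asymptotically efficient.*

In (b) and (c), (2) also shows that the estimator equals $S+\overline{\phi_T}+o_P(N^{-1/2})$. This is the other standard formulation of efficiency.

### Previous proofs and what is new

We follow the numbering of the arXiv version of [1]. Theorem 1(a) is its Proposition 2.2, and Theorem 1(b)–(d) is its Theorem 3.4. Theorem 2 consists of its Propositions 2.3, 2.5 and 3.6. Three slips in those statements are corrected here; see Section 5.

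The proofs in [1] have three separate parts.

1. For the exact model, they apply a vector central limit theorem and the delta method to each estimator.
2. For the metamodel, they first prove a limit theorem centred at the metamodel's own Sobol index. This uses the Lindeberg–Feller theorem, a uniform integrability argument for the covariance matrices, and the delta method at a moving point. The bias is then computed separately.
3. For efficiency, they treat three moments one at a time. They then invoke the theorems on efficiency in product spaces, under differentiable maps, and for asymptotically linear estimators [5, 25.50, 25.47, 25.23].

The later proofs known to me follow the same lines. Gamboa et al. [2] use the vector delta method. For Gaussian-process metamodels, Le Gratiet [3] uses Skorokhod representation, Lindeberg–Feller and the delta method. The most streamlined efficiency proof I know is that of Klein, Lagnoux, Nguyen and Rochet [4]. It combines three influence functions by the chain rule and the delta method, and relies on [5, Lemma 25.23], which rests on Le Cam's theory.

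The proof below uses none of these theorems. Three observations replace them.

- Both estimators are regression slopes, so one exact identity covers both. The same identity gives the efficient influence function.
- Expanding around the *true* index gives the exact model and all three metamodel regimes in one computation.
- A local alternative $P_{g/\sqrt N}$ is itself a metamodel in the sense of (1). Regularity therefore needs neither local asymptotic normality nor Le Cam's third lemma.

The proof also needs fewer hypotheses. In [1], the proof of Theorem 3.4 and the statement of Proposition 3.6 require $\sup_NE|\tilde Y|^{4+s}<\infty$ for some $s>0$. Proposition 3.6 further requires $\sqrt N\,E\delta_N\to0$. Both conditions are dropped here. To my knowledge, (2) is new in this generality.

The elementary devices are classical. The regression view of $S$ and the symmetric scores come from [1]. Entering each pair in both orders is the old definition of the intraclass correlation [8, Ch. VII]. Identity (4) is the usual rearrangement for a least-squares slope, and it is used in [2, §4] for concentration inequalities.

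## 2. Proof of Theorem 1

**Averages.** For a function $F$ of the quadruple in (1), let $F^*$ be obtained by exchanging primed and unprimed variables. It has the same law as $F$. Put
$$\langle F\rangle=\overline F\ \text{ when treating } S_N,\qquad \langle F\rangle=\tfrac12\big(\overline F+\overline{F^*}\big)\ \text{ when treating } T_N .$$
The second is the mean over the $2N$ points formed by the sample and its mirror image. In both cases $\langle A(B-SA)\rangle=v\,\overline\phi$, and
$$\|\langle F\rangle\|_1\le\|F\|_1,\qquad \|\langle F\rangle-EF\|_2\le N^{-1/2}\|F\|_2. \tag{3}$$

**Lemma 3.** *If $F=F(Y,Y')\in L^2$ is fixed and $G_N\in L^2$, then $\langle FG_N\rangle=E[FG_N]+\|G_N\|_2\,o_P(1)$.*

*Proof.* Truncate $F$ at height $N^{1/4}$. Apply the second bound in (3) to the bounded part. Apply the first bound and Cauchy–Schwarz to the rest. This gives
$$\|\langle FG_N\rangle-E[FG_N]\|_1\le\Big(N^{-1/4}+2\big\|F\mathbf 1_{|F|>N^{1/4}}\big\|_2\Big)\|G_N\|_2,$$
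and the factor in parentheses tends to $0$. ∎

**The identity.** Let $\mathsf M$ be the mean with respect to any probability measure. Let $b=\operatorname{Cov}_{\mathsf M}(U,V)/\operatorname{Var}_{\mathsf M}(U)$ be the slope of $V$ on $U$. By bilinearity, for every real $r$,
$$b-r=\frac{\mathsf M[U(V-rU)]-\mathsf M[U]\,\mathsf M[V-rU]}{\mathsf M[U^2]-\mathsf M[U]^2}. \tag{4}$$

By its definition, $\tilde R_N$ is the slope of $\tilde Y'$ on $\tilde Y$ for $\mathsf M=\langle\cdot\rangle$. A slope ignores additive constants, so we may use instead the centred variables
$$\tilde A=A+\varepsilon,\quad \tilde B=B+\varepsilon',\qquad\text{where }\ \varepsilon=\delta_N-E\delta_N,\quad\varepsilon'=\delta_N'-E\delta_N .$$

By (3), $\langle\tilde A\rangle$ and $\langle\tilde B\rangle$ are $O_P(N^{-1/2})$. Also $\|\tilde A^2-A^2\|_1\le\tau_N(2\sqrt v+\tau_N)\to0$, so (3) gives $\langle\tilde A^2\rangle=\langle A^2\rangle+o_P(1)=v+o_P(1)$. Thus the denominator in (4) is positive with probability tending to one, and for any bounded real sequence $r_N$,
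$$\sqrt N(\tilde R_N-r_N)=\frac{\sqrt N\,\langle\tilde A(\tilde B-r_N\tilde A)\rangle}{v+o_P(1)}+o_P(1). \tag{5}$$

**The expansion.** Take $r_N=S$ and multiply out:
$$\tilde A(\tilde B-S\tilde A)=A(B-SA)+A\varepsilon'+(B-2SA)\varepsilon+\varepsilon(\varepsilon'-S\varepsilon).$$
Since $E[B\varepsilon]=E[A\varepsilon']$, the expectations of the last three terms add up to $\tau_NC_N$.

The average of each of these three terms differs from its expectation by $\tau_N\,o_P(1)$. For the two linear terms this is Lemma 3. For the quadratic term it follows from (3), because its $L^1$ norm is at most $2\tau_N^2$. Therefore
$$\langle\tilde A(\tilde B-S\tilde A)\rangle=v\,\overline\phi+\tau_N\big(C_N+o_P(1)\big).$$
The central limit theorem gives $\sqrt N\,\overline\phi\Rightarrow\mathcal N(0,\sigma^2)$, and $C_N$ is bounded. Substituting in (5) proves (2).

Parts (a), (b) and (d) follow from (2) and Slutsky's lemma, with $\delta_N=0$ in (a). For (c), divide (2) by $\sqrt N\tau_N\to\infty$:
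$$(\tilde R_N-S)/\tau_N=C_N/v+o_P(1).$$
Along a subsequence on which $|C_N|$ is bounded away from $0$, it follows that $\sqrt N|\tilde R_N-S|\to\infty$ in probability. ∎

## 3. Proof of Theorem 2

We first apply (5) with a different centre, namely $\rho_N=\operatorname{Cov}(\tilde Y,\tilde Y')/\operatorname{Var}\tilde Y$, the index of the metamodel.

**Lemma 4.** *If (1) holds and $\|\delta_N-E\delta_N\|_4\to0$, then $\sqrt N(\tilde R_N-\rho_N)\Rightarrow\mathcal N(0,\sigma^2)$.*

*Proof.* We have $\tilde A\to A$ and $\tilde B\to B$ in $L^4$, hence $\rho_N\to S$. By Cauchy–Schwarz,
$$D_N=\tilde A(\tilde B-\rho_N\tilde A)-A(B-SA)$$
tends to $0$ in $L^2$. It is centred, by the definitions of $\rho_N$ and $S$. So (3) gives $\sqrt N\langle D_N\rangle\to0$ in $L^2$, and (5) becomes $\sqrt N(\tilde R_N-\rho_N)=\sqrt N\,\overline\phi+o_P(1)$. ∎

**(a)** The difference $\phi_S-\phi_T=S(B^2-A^2)/(2v)$ is antisymmetric in $(Y,Y')$. By exchangeability it is orthogonal to every symmetric function in $L^2(P)$, in particular to $\phi_T$. Pythagoras' theorem gives (a).

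**(b)** *The influence function.* Let $g\in\mathcal G$. Apply (4) with $\mathsf M[F]=E[(1+tg)F]$, $(U,V)=(A,B)$ and $r=S$. Since $A$, $B$ and $\phi_S$ are centred under $P$,
$$\beta(P_{tg})-S=\frac{t\,v\,E[\phi_Sg]+O(t^2)}{v+O(t)} .$$
The derivative at $0$ is $E[\phi_Sg]$, which equals $E[\phi_Tg]$ by the orthogonality just noted. Truncating and recentring $\phi_T$ shows that it lies in the closure of $\mathcal G$. So $\phi_T$ is the efficient influence function.

*Regularity.* Fix $g\in\mathcal G$ and $\kappa>\sup|g|$. For $N\ge\kappa^2$ put $p_N=\kappa/\sqrt N$. Then
$$P_{g/\sqrt N}=(1-p_N)\,P+p_N\,P_{g/\kappa}.$$
Draw $(W,W')$ from $P_{g/\kappa}$, independently of $(Y,Y')$. Using an independent coin, let $(\tilde Y,\tilde Y')$ be $(W,W')$ with probability $p_N$, and $(Y,Y')$ otherwise. This pair has law $P_{g/\sqrt N}$.

The errors $\delta_N=\tilde Y-Y$ and $\delta'_N=\tilde Y'-Y'$ have the symmetry in (1), because both pairs are exchangeable. Since $EW^4\le2EY^4<\infty$,
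$$E\delta_N^4=p_N\,E(W-Y)^4\to0 .$$
Thus Lemma 4 applies. Here $\tilde T_N$ is the estimator $T_N$ on a sample from $P_{g/\sqrt N}$, and $\rho_N=\beta(P_{g/\sqrt N})$. So $T_N$ is regular with limit $\mathcal N(0,\sigma_T^2)$, which proves (b).

**(c)** If $N\tau_N^2\to0$, apply (2) with and without the errors to get $\sqrt N(\tilde T_N-T_N)=o_P(1)$. Under the alternative indexed by $g$, the sample has density $\Lambda_N=\prod_{i\le N}\big(1+g(Y_i,Y_i')/\sqrt N\big)$, and
$$E\Lambda_N^2=(1+Eg^2/N)^N\le e^{Eg^2}. \tag{6}$$
By Cauchy–Schwarz, events whose probability tends to $0$ keep this property under the alternative. Hence $\sqrt N(\tilde T_N-T_N)\to0$ in probability there too, and $\tilde T_N$ is regular with the same limit as $T_N$. ∎

## 4. Efficiency implies minimal variance

Both theorems are now proved. That an efficient estimator has the least limit variance among regular estimators is usually deduced from the convolution theorem. For completeness, here is a direct argument in the manner of Chapman and Robbins [9].

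**Proposition 5.** *If $\theta_N$ is regular with a square-integrable limit $L$, then $\operatorname{Var}L\ge\sigma_T^2$.*

*Proof.* Let $g\in\mathcal G$ and $d=E[\phi_Tg]$. The variable $L_N=\sqrt N(\theta_N-S)$ tends in law to $L$ under $P$, and to $L+d$ under $P_{g/\sqrt N}$.

Let $u(x)=\max(-K,\min(x,K))$, which is bounded and 1-Lipschitz. Apply Cauchy–Schwarz to $\operatorname{Cov}(\Lambda_N,u(L_N))$, use (6), and let $N\to\infty$:
$$\big(E[u(L+d)-u(L)]\big)^2\le(e^{Eg^2}-1)\operatorname{Var}u(L)\le(e^{Eg^2}-1)\operatorname{Var}L .$$
As $K\to\infty$, the left side tends to $d^2$ by dominated convergence. Replace $g$ by $tg$, divide by $t^2$ and let $t\to0$. This gives $(E[\phi_Tg])^2\le Eg^2\operatorname{Var}L$. Finally let $g\to\phi_T$ in $L^2(P)$. ∎

## 5. Comparison with the printed statements

**Three corrections.** These refer to the arXiv text of [1].

1. The sentence in Theorem 3.4(2) is incomplete. Its proof shows that the two limit theorems are meant to *fail* in that regime. This is Theorem 1(c).

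2. Theorem 3.4(3) gives the limit mean as $\gamma$ when $N\tau_N^2\to\gamma/C$. The correct condition for mean $\gamma$ is $\sqrt N\tau_N\to\gamma v/C$, as in Theorem 1(d). For example, take $X,Z$ standard normal, $Y=X+Z$ and $\delta_N=X/\sqrt N$. Then $C=1$ and $N\tau_N^2=1$, so the printed mean is $1$. But
$$\rho_N=\frac{(1+N^{-1/2})^2}{(1+N^{-1/2})^2+1}=\frac12+\frac1{2\sqrt N}+O(1/N),$$
so the true mean is $1/2=C\sqrt\lambda/v$.

3. Proposition 2.3 says that $\sigma_S^2=\sigma_T^2$ only when $S\in\{0,1\}$. By Theorem 2(a), equality holds exactly when $S=0$ or $|A|=|B|$ almost surely. For example, let $Y=XZ$, where $X$ and $Z$ are random signs with means $0$ and $1/2$. Then equality holds and $S=1/4$.

**The intermediate limit theorem.** If $\sup_NE|\tilde Y|^{4+s}<\infty$, then $\tilde A$ is bounded in $L^{4+s}$ and tends to $A$ in $L^2$, hence in $L^4$. So Lemma 4 contains Proposition 3.3 of [1], through which Theorem 3.4 is proved there.

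That proposition is false under (1) alone. Suppose $S>0$. Let $\delta_N$ and $\delta'_N$ be independent of each other and of the outputs, each equal to $N^{7/8}$ with probability $N^{-2}$ and to $0$ otherwise. Then $\tau_N^2\sim N^{-1/4}$, and $\tilde R_N=R_N$ with probability at least $1-2/N$. However, $\rho_N=Sv/(v+\tau_N^2)$, so $\sqrt N(\tilde R_N-\rho_N)\to\infty$ in probability. Centring at $S$, as in Section 2, avoids this obstruction.
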